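\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Cfour}{\mathsf{C4}}
\newcommand{\Pfour}{\mathsf{P4}}
\newcommand{\ELEM}{\mathsf{ELEM}}
\newcommand{\Empt}{\mathsf{Empt}}
\newcommand{\Tower}{\mathsf{TOWER}}
\newcommand{\NEXP}{\mathsf{NEXPTIME}}
\newcommand{\Neu}{\mathsf{N}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tow}{tow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[The Elementary Cases of Emptiness for Valence Automata]{The Elementary Cases of the Emptiness Problem for Valence Automata over Graph Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

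\begin{abstract}
Valence automata over graph monoids describe automata with stacks, partially blind counters, blind counters, and their combinations. Zetzsche characterized the graphs with a decidable emptiness problem, under the hypothesis that the graph contains none of three subgraphs that represent pushdown Petri nets.

We determine when the problem is \emph{elementary}, with no hypothesis on the graphs, in the setting where any number of blind counters may be attached to each vertex. It is elementary exactly if the graph is a transitive forest, contains none of the three subgraphs, and has no triangle of unlooped vertices. In this case nonemptiness is in $3$-$\NEXP$, even if the graph is part of the input. In every other case it is $\Tower$-hard.

The elementary mechanisms arise from two partially blind counters by forming stacks and adding blind counters, nested to any depth. The main new lower bound needs only one partially blind counter.
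\end{abstract}

\maketitle

\section{Introduction}

Storage mechanisms with a decidable emptiness problem differ enormously in the cost of deciding it. For a pushdown the cost is polynomial, and for Petri nets it is not primitive recursive. It is natural to ask which features of a mechanism cause the loss of an elementary bound.

Valence automata turn this into a precise question. Their storage is a monoid, and a computation counts if the monoid elements along it multiply to~$1$. The \emph{graph monoids} $\M\Gamma$, defined by finite graphs $\Gamma$ with loops allowed, cover stacks, partially blind counters, blind counters, and many combinations.

Zetzsche~\cite{Z} singled out three \emph{PPN-graphs}, which represent pushdown Petri nets. He proved that if $\Gamma$ contains none of them, then emptiness over $\M\Gamma$ is decidable if and only if $\Gamma$ is a transitive forest. This extends a theorem of Lohrey and Steinberg on graph groups~\cite{LS}. His algorithm is a reduction to priority multicounter machines, whose reachability problem is Ackermann-complete~\cite{GCL}. Pushdown Petri nets have since been shown decidable, first with one counter~\cite{BC} and then in general~\cite{GKM}.

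Less has been published about the elementary cases. Haase and Zetzsche~\cite{HZ} proved that the decidable graph groups are elementary. Bizi\`ere et al.~\cite{Biz} studied $d$ partially blind counters together with arbitrarily many blind counters, without stacks. They proved $\mathsf{NP}$-completeness for $d=1$ and $\Tower$-hardness for $d=3$. For $d=2$, their upper bound is the fourth level of the fast-growing hierarchy.

\paragraph{Contribution} We characterize the elementary cases among \emph{all} graphs. As in~\cite{Biz}, blind counters come for free: the input may attach any number of them to each vertex. The characterization has two parts.
\begin{enumerate}[label=(\roman*)]
\item If a PPN-free transitive forest has no triangle of unlooped vertices, then we replace decidability by a triply exponential bound on shortest runs. The bound is uniform in the graph, so it covers any nesting of stacks and blind counters.
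\item Each PPN-graph is $\Tower$-hard in this setting. Thus PPN-freeness, which is a hypothesis in~\cite{Z}, becomes one of the conditions in the characterization.
\end{enumerate}
For (i), a bound on shortest runs for two counters would not suffice, because a stack can hold unboundedly many interacting copies of these counters. We prove a stronger property, \emph{tameness}, which survives both stacks and blind counters.

Section~\ref{sec:results} states the results, and Section~\ref{sec:hard} proves the lower bound. Section~\ref{sec:upper} introduces tameness and reduces the upper bound to the case of two counters, which is treated in Section~\ref{sec:two}.

\section{Preliminaries}

\paragraph{Graph monoids} Graphs are finite and undirected and may have loops. Deleting the loops of $\Gamma$ yields $\Gamma^-$. We write $\Cfour$ and $\Pfour$ for the cycle and the path on four vertices, and ``contains'' always refers to induced subgraphs.

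The monoid $\M\Gamma$ has generators $a_v,\bar a_v$ for each vertex $v$. They satisfy $a_v\bar a_v=1$, and the generators of $v$ commute with those of $w$ whenever $\{v,w\}$ is an edge or a loop. A single looped vertex yields $\Z$, a \emph{blind counter}. A single unlooped vertex yields the bicyclic monoid $\B$, a \emph{partially blind counter}. A word is $1$ in $\B$ if and only if, reading $a$ as $+1$ and $\bar a$ as $-1$, its sum is zero and no prefix has negative sum.

Disjoint unions of graphs give free products~$*$, and joining two graphs completely gives the direct product. If $\Gamma$ contains $\Delta$, then $\M\Delta$ is a submonoid of $\M\Gamma$, and erasing all other generators is a morphism onto it~\cite{Z}.

A \emph{PPN-graph} is an induced path on three vertices whose middle vertex is unlooped. A graph is a \emph{transitive forest} if $\Gamma^-$ contains neither $\Cfour$ nor $\Pfour$. A non-empty connected transitive forest has a vertex adjacent to all others~\cite{Wolk}.

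\paragraph{Valence automata} Input letters play no role for emptiness. We therefore take an \emph{automaton} $\cA$ over $\M\Gamma$ to be a finite directed graph with initial and final states, whose edges carry words over the generators. Subdividing edges, we may assume that each carries at most one generator. The size $|\cA|$ counts states and edges.

A path is \emph{neutral} if its label is $1$ in $\M\Gamma$. The automaton is \emph{nonempty} if some neutral path leads from an initial to a final state. If $\cA$ has $K$ edges, then $\Psi(\rho)\in\N^K$ counts how often the path $\rho$ uses each edge. We write $\Neu(\cA,p,q)$ for the set of all $\Psi(\rho)$ with $\rho$ a neutral path from $p$ to $q$.

\paragraph{Vectors and complexity} We write $|x|$ for the $\ell_1$-norm and $\cone(G)$ for the set of nonnegative real combinations of $G$. Let $\tow(0)=1$ and $\tow(n+1)=2^{\tow(n)}$. Hardness for $\Tower$ refers to elementary reductions and excludes elementary algorithms. It is $\Tower$-hard to decide, given a two-counter machine and $N$ in unary, whether the machine halts within $\tow(N)$ steps~\cite{Schmitz}.

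\section{Results}\label{sec:results}

The \emph{blind extension} $\Gamma[k]$ adds $k$ looped copies of each vertex $v$ of $\Gamma$. Formally, each $v$ is replaced by pairwise adjacent vertices $(v,0),\ldots,(v,k)$. The vertex $(v,0)$ is looped if and only if $v$ is, and the others are looped. For $v\ne w$, the vertices $(v,i)$ and $(w,j)$ are adjacent if and only if $v$ and $w$ are.

For a class $\cG$ of graphs, $\Empt(\cG)$ is the following problem. The input is a graph $\Gamma$, promised to be in $\cG$, a number $k$ in unary, and an automaton over $\M\Gamma[k]$. The question is whether the automaton is nonempty. The class $\cG$ may consist of a single graph.

Let $\ELEM$ be the least class of graphs that contains the loop-free cliques with at most two vertices and is closed under two operations: disjoint union, and adding a looped vertex adjacent to all others. Its monoids are built from $1$, $\B$, and $\B^2$ by free products and by $M\mapsto M\times\Z$.

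\begin{thm}\label{thm:main}
For every class $\cG$ of graphs, the following are equivalent:
\begin{enumerate}[label=\arabic*.,ref=\arabic*]
\item\label{c:elem} $\Empt(\cG)$ is elementary.
\item\label{c:forb} Every graph in $\cG$ is a transitive forest that contains neither a PPN-graph nor a triangle of unlooped vertices.
\item\label{c:class} $\cG\subseteq\ELEM$.
\item\label{c:nexp} $\Empt(\cG)$ is in $3$-$\NEXP$.
\end{enumerate}
If they fail, then $\Empt(\cG)$ is $\Tower$-hard.
\end{thm}

The proof uses two known lower bounds. If $\Gamma^-$ contains $\Cfour$ or $\Pfour$, then the automata over $\M\Gamma$ effectively accept all recursively enumerable languages~\cite{Z}. Nonemptiness over $\B^3\times\Z^k$, with $k$ part of the input, is $\Tower$-hard~\cite{Biz}. We add a third lower bound, proved in Section~\ref{sec:hard}.

\begin{prop}\label{prop:hard}
Nonemptiness over $\B\times\Z^k\times(\Z^k*\Z^k)$, with $k$ part of the input, is $\Tower$-hard.
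\end{prop}

The upper bound is proved in Sections~\ref{sec:upper} and~\ref{sec:two}. It makes no reference to blind extensions.

\begin{thm}\label{thm:short}
There is a polynomial $P$ with the following property. If $\Gamma\in\ELEM$ has $n$ vertices and $\cA$ is a nonempty automaton over $\M\Gamma$, then $\cA$ has an accepting neutral path of length at most $2^{2^{2^{P(n+|\cA|)}}}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose condition~\ref{c:forb} fails for some $\Gamma\in\cG$. If $\Gamma$ is not a transitive forest, or has a triangle of unlooped vertices, then one of the two known lower bounds applies. If $\Gamma$ contains a PPN-graph, then its middle vertex and the looped copies of its three vertices induce a subgraph of $\Gamma[k]$ with the monoid of Proposition~\ref{prop:hard}. This proves the last assertion and ``\ref{c:elem}~$\Rightarrow$~\ref{c:forb}''.

For ``\ref{c:forb}~$\Rightarrow$~\ref{c:class}'' we use induction on the number of vertices, as in~\cite{Z}. A disconnected graph is a disjoint union of smaller ones. A non-empty connected one has a vertex $v$ adjacent to all others. If $v$ is looped, we remove it. If $v$ is unlooped, then any two of its neighbors are adjacent, since there is no PPN-graph. Then all vertices are pairwise adjacent and at most two are unlooped, so the graph is in $\ELEM$.

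For ``\ref{c:class}~$\Rightarrow$~\ref{c:nexp}'', an induction on the definition shows that $\ELEM$ is closed under blind extensions. We guess a path of the length given by Theorem~\ref{thm:short} and check that its label is $1$. The check takes nondeterministic polynomial time, by following the construction of the graph. Finally, ``\ref{c:nexp}~$\Rightarrow$~\ref{c:elem}'' is trivial.
\end{proof}

For PPN-free classes, the proof only needs blind counters that are adjacent to the whole graph. So for these, the same characterization holds for the monoids $\M\Gamma\times\Z^k$.

\section{Hardness}\label{sec:hard}

This section proves Proposition~\ref{prop:hard}. We use the technique of multiplication triples from~\cite{CLLLM,Lasota}: a known product $nC$ certifies that $n$ transfers, each of at most $C$ tokens, are all complete. Lazi\'c and Totzke~\cite{LT} used a stack and several partially blind counters to obtain $\Tower$-hardness. Here a single counter holds a value while the stack grows, and the complement of that value while the stack shrinks.

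A \emph{program} has one register over $\N$ and finitely many control states, among them an initial and a final one. Each rule changes the control state and replaces a register value $\lambda m+\mu$, for some $m\in\N$, by $\lambda'm+\mu'$. Here $\lambda,\mu,\lambda',\mu'\in\N$ are constants of the rule. A program can simulate a two-counter machine step by step, encoding the counter values $i,j$ as $2^i3^j$.

\begin{lem}\label{lem:stage}
Given a program, one can construct in polynomial time an automaton over $\B\times(\Z^4*\Z)$, called a \emph{stage}, and linear forms $n,C,D,\mathit{in},\mathit{out}$ in its edge counts, with the following properties.
\begin{enumerate}
\item If an accepting neutral path satisfies $D=nC$, then the program has a computation of $n$ steps from the initial state with value $\mathit{in}$ to the final state with value $\mathit{out}$.
\item For every such computation, and every $C$ that bounds its register values, there is an accepting neutral path with these parameters and $D=nC$.
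\end{enumerate}
\end{lem}
\begin{proof}
Let $x$ be the partially blind counter, let $y_1,\ldots,y_4$ be the counters of $\Z^4$, and let $t$ generate the other free factor. The stage works as follows.
\begin{enumerate}[label=(\alph*)]
\item Add some number $a_0$ to $x$.
\item Follow a sequence of $n$ rules from the initial to the final state. For each rule, use loops to guess $m,m',\beta,\beta'\in\N$. First subtract $\alpha=\lambda m+\mu$ from $x$, and then add $\alpha'=\lambda'm'+\mu'$. Along the way, add
\[(m-m',\ \beta,\ \beta',\ \alpha+\beta-\alpha'-\beta')\]
to $(y_1,y_2,y_3,y_4)$. Then multiply by $t$.
\item Change $x$ arbitrarily.
\item Repeat the following: multiply by $t^{-1}$; subtract the same number from $x$ and from $y_3$; then move some number from $y_2$ to $x$.
\item Subtract some number $b_0$ from $x$.
\end{enumerate}
In $\Z^4*\Z$, the label has the form $g_1t\cdots g_nt\cdot t^{-1}h_{n'}\cdots t^{-1}h_1$. By the normal form theorem for free products, it is $1$ if and only if $n=n'$ and $g_ih_i=1$ for all~$i$. So on a neutral path, the $i$-th rule has $m_i=m'_i$ and $\alpha_i+\beta_i=\alpha'_i+\beta'_i$. Moreover, the matching round of (d) subtracts $\beta'_i$ from $x$ and then adds $\beta_i$.

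Let $a_i$ be the value of $x$ after the $i$-th rule in (b), and let $b_i$ be its value before the matching round of (d). Then
\[a_i=a_{i-1}-\alpha_i+\alpha'_i,\qquad b_i=b_{i-1}-\beta_i+\beta'_i.\]
Since $x$ stays nonnegative, we have $\alpha_i\le a_{i-1}$ and $\beta_i\le b_{i-1}$. Also, $C=a_i+b_i$ does not depend on $i$. We set $D=\sum_i(\alpha_i+\beta_i)$, $\mathit{in}=a_0$, and $\mathit{out}=a_n$. All of these are linear forms in the edge counts.

If $D=nC$, then $\alpha_i=a_{i-1}$ for all $i$, so $a_0,\ldots,a_n$ is a computation of the program. Conversely, a computation bounded by $C$ is realized by choosing $\alpha_i=a_{i-1}$, $\beta_i=C-a_{i-1}$, and $\beta'_i=C-a_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Let a two-counter machine and $N$ be given. We concatenate stages $S_0,S'_0,\ldots,S_{N-1},S'_{N-1},S_N$. For $j<N$, the stages $S_j$ and $S'_j$ belong to the one-state program $m\mapsto 2m$. The stage $S_N$ simulates the machine and may idle once it has halted.

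Each stage gets its own generators in $\Z^k*\Z^k$. By projection, the whole label is then trivial in this factor if and only if the label of every stage is.

The direct factor $\Z^k$ lets us impose linear equations on the edge counts, one per blind counter. We require that each stage has total effect zero on $x$, so that each stage is traversed by a neutral path. We also require that $S_j$ and $S'_j$ have the same values $(n_j,C_j,D_j)$ of $(n,C,D)$, and that:
\begin{itemize}
\item $n_0=1$ and $D_0=C_0$;
\item every $S_j$ has input $1$, and for $j<N$ its output is $n_{j+1}$;
\item $S'_j$ has input $C_{j+1}$ and output $D_{j+1}$.
\end{itemize}
If $D_j=n_jC_j$, then Lemma~\ref{lem:stage} gives $n_{j+1}=2^{n_j}$ and $D_{j+1}=2^{n_j}C_{j+1}=n_{j+1}C_{j+1}$. By induction, $n_N=\tow(N)$ and $D_N=n_NC_N$. Hence $S_N$ witnesses that the machine halts within $\tow(N)$ steps.

Conversely, given such a computation, let $C_N\ge1$ bound its register values. Put $n_j=\tow(j)$ and, going downwards, $D_j=n_jC_j$ and $C_{j-1}=D_j$. Then Lemma~\ref{lem:stage} yields an accepting neutral path.
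\end{proof}

\section{Short runs}\label{sec:upper}

In this section we prove Theorem~\ref{thm:short}, up to Proposition~\ref{prop:two} below. The plan is to show that a long neutral path can be shortened. To do so under linear constraints, we need small removable vectors whose cone almost contains the edge counts of the path.

Let $x\in X\subseteq\N^K$. We call $x$ \emph{$(s,H)$-shrinkable in $X$} if there is a set $G\subseteq\N^K$ of vectors of norm at most $s$ such that
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $x-g_1-\cdots-g_n\in X$ for all $n\le H$ and $g_1,\ldots,g_n\in G$, and
\item\label{S2} $|x-y|\le|x|/H$ for some $y\in\cone(G)$.
\end{enumerate}
We will need $H$ to be much larger than $s$. We only ask for this away from a few exceptional scales. Let $c\ge1$ be an integer. Given a set of reals, called \emph{critical values}, a \emph{$c$-gap} for $x$ is a pair $(h,H)$ such that
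\[h\ge2,\qquad h^c\le H,\qquad H^c\le|x|,\]
and the interval $[h,H^c]$ contains no critical value. We call $x$ \emph{$c$-tame in $X$} if one can choose at most $c$ critical values so that $x$ is $(h^c,H)$-shrinkable in $X$ for every $c$-gap $(h,H)$.

Tameness persists if $c$ or $X$ is enlarged, and it holds vacuously if $|x|<2^c$.

\begin{lem}\label{lem:small}
If $X\ne\emptyset$ and every element of $X$ is $c$-tame in $X$, then $X$ has an element of norm less than $2^{(2c^2)^{c+1}}$.
\end{lem}
\begin{proof}
Let $x\in X$ have minimal norm and put $h_i=2^{(2c^2)^i}$. The intervals $[h_i,h_i^{c^2}]$ for $0\le i\le c$ are disjoint, so one of them contains no critical value. If $|x|\ge h_{c+1}$, then $(h_i,h_i^c)$ is a $c$-gap for this $i$. By \ref{S2}, the resulting set $G$ contains some $g\neq0$. By \ref{S1}, we have $x-g\in X$, a contradiction.
\end{proof}

\paragraph{Closure properties} Let $a$ be an integer linear form and $G$ a finite set of integer vectors. The \emph{balanced combinations} of $G$ are the $g\in G$ with $a(g)=0$, and the vectors $|a(g')|g+a(g)g'$ for $g,g'\in G$ with $a(g)>0>a(g')$.

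\begin{lem}\label{lem:pair}
Let $y=\sum_{g\in G}\mu_gg$ with real weights $\mu_g\ge0$.
\begin{enumerate}
\item After discarding total weight at most $|a(y)|$, the sum can be rewritten as a nonnegative combination of balanced combinations.
\item If we also allow the vectors $g$ with $a(g)>0$, then it suffices to discard total weight at most $\max(0,-a(y))$.
\end{enumerate}
\end{lem}
\begin{proof}
Subtract multiples of balanced combinations, each as large as possible, until none can be subtracted. The remaining vectors have values $a(g)$ of one sign and with $|a(g)|\ge1$. So their total weight is at most $|a(y)|$. In the second case, we keep them if the sign is positive.
\end{proof}

\begin{lem}\label{lem:closure}
Let $x$ be $c$-tame in $X$.
\begin{enumerate}
\item\label{cl:supp} $x$ is $3c$-tame in the set of those $z\in X$ with $z\le x$ that have the same support as~$x$.
\item\label{cl:eq} If $a$ is a linear form with coefficients in $\{-1,0,1\}$ and $|a(x)|\le1$, then $x$ is $3c$-tame in $\{z\in X\mid a(z)=a(x)\}$.
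\item\label{cl:img} If $f\colon\N^K\to\N^{K'}$ is additive, $|f(z)|\le|z|$ for all $z$, and $|x|\le5|f(x)|$, then $f(x)$ is $3c$-tame in $f(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
Keep the critical values, let $(h,H)$ be a $3c$-gap, and put $s=h^c$. Then $H\ge s^3\ge8$, and $(h,H^2)$ is a $c$-gap for $x$. Let $G$ and $y$ witness that $x$ is $(s,H^2)$-shrinkable.

For (\ref{cl:supp}), after at most $H$ removals we could remove any element of $G$ once more. So no coordinate has dropped to zero. For (\ref{cl:img}), take $f(G)$ and $f(y)$.

For (\ref{cl:eq}), take the balanced combinations of $G$. Each is a sum of at most $2s$ elements of $G$, so it has norm at most $2s^2\le h^{3c}$. Condition \ref{S1} holds because $2sH\le H^2$. Moreover, $|a(y)|\le1+|x|/H^2\le2|x|/H^2$. By Lemma~\ref{lem:pair}, the new cone has distance at most $(1+2s)|x|/H^2\le|x|/H$ from $x$.
\end{proof}

The next lemma deals with stacks. Its bound does not depend on the number of summands.

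\begin{lem}\label{lem:sum}
Let $x=x_0+\cdots+x_n$ with $x_i\in X_i\subseteq\N^K$. For $i\ge1$, suppose that $0\in X_i$ and that $x_i$ is $c$-tame in $X_i$. Suppose also that $x_0$ is $c$-tame in $X_0$ or that $|x_0|\le|x|^{1/2}$. Then $x$ is $12Kc$-tame in $X_0+\cdots+X_n$.
\end{lem}
\begin{proof}
Let $R=\frac12|x|^{1/(2K+4)}$. We may assume $R\ge1$, since otherwise there are no $12Kc$-gaps. Discard every summand that has norm less than $R$ and occurs fewer than $R$ times among $x_1,\ldots,x_n$. These have total norm at most $(R+1)^{K+1}R\le|x|^{1/2}$. Also discard $x_0$ if it is not $c$-tame.

By Carath\'eodory's theorem, the sum of the remaining summands is $\sum_j\lambda_jv_j$, where $\lambda_j\ge0$ and the $v_j$ are at most $K$ pairwise distinct remaining summands. All vectors are nonnegative, so $\sum_j\lambda_j|v_j|\le|x|$. As critical values we take those of the $v_j$ and the numbers $|v_j|$.

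Let $(h,H)$ be a $12Kc$-gap. Then $R\ge H\ge h$. If $|v_j|<h$, then $v_j$ occurs at least $H$ times among $x_1,\ldots,x_n$. Each occurrence can be replaced by $0$, and we put $G_j=\{v_j\}$. Otherwise $|v_j|>H^{12Kc}$, and $(h,H^2)$ is a $c$-gap for $v_j$. In this case, let $G_j$ witness that $v_j$ is $(h^c,H^2)$-shrinkable.

Different $j$ concern different summands, so $G=\bigcup_jG_j$ satisfies \ref{S1}. The distance from $x$ to $\cone(G)$ is at most $|x|/H^2+2|x|^{1/2}\le|x|/H$.
\end{proof}

\paragraph{Induction on the graph} The base case is the subject of Section~\ref{sec:two}.

\begin{prop}\label{prop:two}
For every automaton $\cA$ over $\B^2$, there is $c\le2^{|\cA|^{O(1)}}$ such that every element of $\Neu(\cA,p,q)$ is $c$-tame in this set.
\end{prop}

For free products, we use a standard description of derivations~\cite{Esparza,VSS}. A multiset of context-free productions is the multiset used by some complete derivation if and only if two conditions hold:
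\begin{itemize}
\item each nonterminal is rewritten as often as it is produced, and the start symbol once more;
\item each rewritten nonterminal is reachable from the start symbol through productions of the multiset.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
We show that every $x\in\Neu(\cA,p,q)$ is $c$-tame in this set, for some $c\le2^{(n+|\cA|)^{O(1)}}$. The theorem then follows from Lemma~\ref{lem:small}. We follow the construction of $\Gamma$. For loop-free cliques with at most two vertices, the claim is Proposition~\ref{prop:two}. Adding a looped vertex adjacent to all others imposes one equation on the edge counts, so Lemma~\ref{lem:closure}(\ref{cl:eq}) applies.

Now let $\Gamma$ be the disjoint union of non-empty graphs $\Gamma_0$ and $\Gamma_1$, and let $x\ne0$. Assign each edge of $\cA$ to the factor of its label, and edges with empty label to $\Gamma_0$. A word is $1$ in a free product if and only if it arises from the empty word by repeatedly inserting words that are $1$ in a single factor. Hence the non-empty neutral paths are the paths
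\[\sigma_0e_1\sigma_1\cdots e_m\sigma_m\qquad(m\ge1)\]
in which the $\sigma_j$ are neutral, possibly empty, and the edges $e_j$ belong to one factor and have product~$1$.

For $i\in\{0,1\}$ and states $r,s$, we define an automaton $\cA_{i,r,s}$ over $\M\Gamma_i$. It has the edges of factor $i$, a \emph{call edge} from $r'$ to $s'$ for all states $r',s'$, and a \emph{start edge} from a new state to $r$. The new edges have empty labels. A \emph{frame} of type $(i,r,s)$ is a neutral path of $\cA_{i,r,s}$ from the new state to $s$. We read it as a production for the nonterminal $(r,s)$, in which the call edges are nonterminals and the start edge is omitted. Then $(p,q)$ derives exactly the neutral paths from $p$ to $q$. A path with edge counts $x$ has a derivation with at most $|x|$ frames.

Let $z$ be the sum of the edge counts of these frames, using separate coordinates for each type. Then $|z|\le3|x|$. By induction and Lemma~\ref{lem:sum} (with $x_0=0$), the vector $z$ is tame among all sums of edge counts of frames. We apply Lemma~\ref{lem:closure}(\ref{cl:eq}) once per nonterminal, to preserve the balance between its start edges and its call edges. We apply Lemma~\ref{lem:closure}(\ref{cl:supp}) to preserve the support, which determines the reachability relation among nonterminals. By the description above, every vector in the resulting set comes from a derivation. Finally, Lemma~\ref{lem:closure}(\ref{cl:img}) lets us forget the types and the new edges.

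It remains to bound $c$. The recursion has depth at most $n$. Each level adds at most one state, and a number of edges that is quadratic in the number of states. So all automata involved have polynomial size, and each level multiplies $c$ by at most $2^{(n+|\cA|)^{O(1)}}$.
\end{proof}

\section{Two partially blind counters}\label{sec:two}

This section proves Proposition~\ref{prop:two}. Let $\cA$ be an automaton over $\B^2$ with state set $Q$ and $K$ edges. A \emph{configuration} is a state together with two counter values in~$\N$, and its norm is their sum. A \emph{run} is a path together with the configurations at its positions. The \emph{box $b$} consists of the configurations whose counters are both at most~$b$.

A quantity is \emph{moderate} if it is at most $2^{|\cA|^{O(1)}}$. The parameter $c$ is chosen last, and no other moderate bound depends on it. Since tameness is vacuous for short runs, we may assume that the length of a run exceeds any fixed moderate bound.

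We first treat runs that seldom come close to the origin.

\begin{lem}\label{lem:core}
There is a moderate $c$ with the following property. Let $\rho$ be a run of length $T$ and let $\theta=T^{1/64}$. Suppose some positions of $\rho$ are \emph{pinned}, including the first, the last, and all positions in the box $4\theta^2$. Suppose the sum of $1+|u|$ over the configurations $u$ at pinned positions is at most $T/\theta^2$.

Let $X$ be the set of edge counts of the runs that have the same first and last configuration as $\rho$ and visit all pinned configurations. Then $x=\Psi(\rho)$ is $c$-tame in~$X$.
\end{lem}

The proof views the run as a flow with gains and decomposes this flow into paths, as is classical in network flow theory. It takes five steps. A quantity is \emph{negligible} if it is at most a moderate multiple of $T/\theta$.

\subsection*{Step 1: Loops}
We use the quantitative form of Parikh's theorem (see~\cite{KT}). The Parikh image of a context-free grammar of size $m$ is a finite union of linear sets whose bases and periods have norm at most $2^{m^{O(1)}}$.

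Cut $\rho$ at the pinned positions, and then further, into at most $3T/\theta^2$ windows of length at most $\theta^2$. A window without unpinned positions is a single edge, and we never modify it. In every other window, one counter exceeds $4\theta^2$ somewhere, and hence exceeds $3\theta^2$ throughout. Cut such a window once more, where the other counter is minimal. The resulting pieces are \emph{segments}, and their ends are \emph{cut points}.

The paths between two given states on which a given counter is minimal at the start form a context-free language, with a grammar of polynomial size. The same holds if the counter is minimal at the end. Hence the edge counts of segment $j$ can be written as $b_j+\sum_\pi n_{j,\pi}\pi$, with a base and nonzero periods of moderate norm. Any other coefficients in $\N$ give a path between the same states with the same minimality property.

A \emph{loop} is a pair $(j,\pi)$ with $n_{j,\pi}\ge\theta$. There are moderately many vectors of moderate norm. So the bases, and the periods that do not form loops, contribute negligible total norm.

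A cut point is \emph{$i$-tight} if it is pinned or its counter $i$ is at most $\theta$. An unpinned cut point is tight for at most one counter. The sum of the values of counter $i$ over all $i$-tight cut points is negligible.

Suppose we change the coefficients of the loops by integers $\delta_{j,\pi}$ with $\sum|\delta_{j,\pi}|\,|\pi|\le\theta$. Suppose also that
\begin{equation}\label{eq:valid}
\text{\parbox{0.8\textwidth}{no counter changes at a pinned position, and counter $i$ does not decrease at an $i$-tight cut point.}}
\end{equation}
Then we obtain a run with edge counts in $X$. Indeed, the coefficients stay nonnegative. Each cut point moves by at most $\theta$, so it stays nonnegative too. Within a modified segment, one counter is minimal at an end. The other starts at $3\theta^2-\theta$ or more, and the segment has length at most $\theta^2+\theta$.

\subsection*{Step 2: Bundles}
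The $1$-tight cut points divide $\rho$ into \emph{blocks}. A block is \emph{constrained} if it has a $2$-tight cut point in its interior. For a multiset of loops in a constrained block, let $-\alpha$ be the effect on counter $2$ of the loops before the first such point. Let $\beta$ be the effect on counter $2$ of the loops after the last such point.

Give each loop the weight $n_{j,\pi}$. In each block, regroup the loops into weighted multisets by up to four rounds of Lemma~\ref{lem:pair}:
\begin{enumerate}[label=(\roman*)]
\item between any two consecutive $2$-tight interior points, make the effect on counter $2$ zero;
\item on the whole block, make the effect on counter $1$ zero;
\item in a constrained block, make $\alpha\ge0$;
\item in a constrained block, make $\beta\ge0$.
\end{enumerate}
The last two rounds use the second form of the lemma. Each round preserves what the earlier ones achieved.

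In $\rho$ itself, the quantities in (i) and (ii) are differences of two tight counter values. Those in (iii) and (iv) are a nonnegative counter value minus a tight one. For the weighted sum at hand, they deviate from this by at most the norm of what has been left out of the relevant part of $\rho$ so far. By induction over the four rounds, the total norm left out is negligible.

We call the resulting multisets \emph{bundles}. The \emph{type} of a bundle is its vector $\pi\ne0$ of edge counts. Its effect $d$ on counter $2$ depends only on the type. In a constrained block we have $d=\beta-\alpha$. In the other blocks we define $\alpha=\max(-d,0)$ and $\beta=\max(d,0)$. There is a moderate integer $M\ge2$ that bounds all $|\pi|$, $\alpha$, and $\beta$, and the number $\tau$ of types is moderate. A bundle or type is \emph{rising}, \emph{level}, or \emph{falling} according to the sign of~$d$.

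\subsection*{Step 3: Gates}
A \emph{section} is the part of $\rho$ between two consecutive pinned positions. An \emph{assignment} $r$ gives an integer $r_b$ to each bundle $b$ of one section. It means that we remove $r_b$ copies of $b$; negative numbers add copies. Its \emph{cost} is $|r|=\sum_b|r_b|$, and it removes the vector $\Psi(r)=\sum_br_b\pi_b$.

An assignment leaves counter $1$ unchanged at all $1$-tight points. At the $2$-tight interior points of a constrained block $j$, it changes counter $2$ by
\[R_j(r)=\sum_{b\text{ in }j}r_b\alpha_b-\sum_{b\text{ before }j}r_bd_b.\]
So \eqref{eq:valid} holds if $\sum_br_bd_b=0$ and $R_j(r)\ge0$ for all constrained $j$.

Many of these inequalities can be dropped. Let $\pi^+$ be a rising and $\pi^-$ a falling type. Suppose the section has bundles, in distinct blocks and in this order, of types
\begin{equation}\label{eq:pattern}
\pi^-,\quad\underbrace{\pi^+,\ldots,\pi^+}_{M+1},\quad\underbrace{\pi^-,\ldots,\pi^-}_{M+1},\quad\pi^+.
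\end{equation}
Choose the first as early and the last as late as possible. Call their blocks, and all blocks between them, \emph{loose}. Assign $M+1$ to the first and the last of these bundles, and $-1$ to the others.

This assignment removes the zero vector. In the first block, $R_j=(M+1)\alpha\ge1$. In each later block up to the last, the bundles before it raise counter $2$ by at least $M+1$, so $R_j\ge M+1-M=1$. In all other blocks, $R_j=0$.

We do this for every pair $(\pi^+,\pi^-)$ that admits the pattern, and let $r^*$ be the sum. It has moderate cost and $\Psi(r^*)=0$. It satisfies $R_j(r^*)\ge0$ everywhere, and $R_j(r^*)\ge1$ in loose blocks.

A \emph{gate} is a constrained block that is not loose. Call $r$ \emph{admissible} if $\sum_br_bd_b=0$ and $R_j(r)\ge0$ at all gates. Since $|R_j(r)|\le M|r|$, the assignment $r+M|r|r^*$ then satisfies~\eqref{eq:valid}, and it removes the same vector as $r$. By Step~1, there is a moderate $M'$ such that
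\begin{equation}\label{eq:remove}
x-\sum_i\Psi(r_i)\in X\quad\text{for all admissible $r_1,r_2,\ldots$ with }\sum_i|r_i|\le\theta/M'.
\end{equation}
From now on, we put $\alpha=\max(-d,0)$ and $\beta=\max(d,0)$ for all bundles outside gates.

\subsection*{Step 4: Threads}
The gates divide each section into \emph{nodes}. A bundle of weight $w$ in a gate \emph{takes} $w\alpha$ from the node before the gate and \emph{gives} $w\beta$ to the node after it. A bundle outside the gates takes $w\alpha$ from, and gives $w\beta$ to, its own node; one of these amounts is zero.

The amount given to a node minus the amount taken from it is the effect on counter $2$ between two $2$-tight points, up to the material left out. So the absolute values of these imbalances have a negligible sum.

A \emph{thread} is a sequence of bundles $1,\ldots,t$ with weights $w_i>0$, in which bundle $i$ gives a positive amount to some node and bundle $i+1$ takes the same amount from it. Its \emph{values} are $f_0=w_1\alpha_1$ and $f_i=w_i\beta_i$, so that $f_i-f_{i-1}=w_id_i$. Its \emph{leak} is $f_0+f_t$, and its vector is $v=\sum_iw_i\pi_i$. All bundles of a thread, except possibly the first and the last, lie in consecutive gates. An assignment supported on a thread is admissible if
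\begin{equation}\label{eq:thread}
\sum_ir_id_i=0\qquad\text{and}\qquad\sum_{i<j}r_id_i\le r_j\alpha_j\quad\text{for all }j.
\end{equation}

Initially, regard each bundle as a thread. Go through the nodes from left to right. While one thread ends by giving to the current node and another begins by taking from it, split one of them proportionally so that the amounts agree, and concatenate. This terminates, and the total leak at the end equals the total imbalance.

Now discard the threads whose leak exceeds $|v|/\sqrt\theta$. Their total norm is at most a moderate multiple of $T/\sqrt\theta$. By Carath\'eodory's theorem, there are at most $K$ remaining threads such that
\begin{equation}\label{eq:cara}
x=\sum_k\lambda_kv_k+e,
\end{equation}
where $\lambda_k\ge0$, $e\ge0$, and $|e|$ is at most a moderate multiple of $T/\sqrt\theta$. We rescale these threads so that $|v_k|=1$. Then $\sum_k\lambda_k\le T$.

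Ignoring level bundles, a thread splits into maximal rising and falling \emph{phases}. We claim that their number is bounded by a moderate $W$. Indeed, suppose the same pair of types $(\pi^+,\pi^-)$ occurs $2M+4$ times, within gates, at a change from a rising to a falling phase. Then these gates contain the pattern~\eqref{eq:pattern}, and so they are loose, a contradiction.

A \emph{bottom} is the value between a falling phase and the next rising phase. For each phase and each non-level type in it, the \emph{top} is the bundle of this type in this phase at which the values are largest. Its \emph{height} is the larger of its two adjacent values. As critical values for $x$ we take the reciprocals of all bottoms and all heights of tops, in the at most $K$ threads of~\eqref{eq:cara}. There are moderately many.

\subsection*{Step 5: A single thread}
Let $(h,H)$ be a $c$-gap and put
\[G=\{\Psi(r)\in\N^K\mid r\text{ admissible},\ |r|\le h^c/M\},\qquad\varepsilon=H^{-c/128}.\]
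The vectors in $G$ have norm at most $h^c$. We have $h^c\le H$, $\theta\ge H^{c/64}$, and $H\ge2^c$. So for large enough $c$, statement~\eqref{eq:remove} gives \ref{S1}.

We also have $1/\sqrt\theta\le\varepsilon$. Write $\lesssim$ for an inequality that holds up to a moderate multiple of $\varepsilon$. For large enough $c$, such a multiple is less than $1/H$. By~\eqref{eq:cara}, condition \ref{S2} therefore follows if each $v=v_k$ has distance $\lesssim0$ from $\cone(G)$. By linear programming duality, it suffices to prove
\[\ell(v)\lesssim0\]
for every linear form $\ell$ with coefficients in $[-1,1]$ that is nonpositive on $G$.

Fix such a form $\ell$ and one of the threads. A single level bundle satisfies~\eqref{eq:thread}, so level bundles contribute at most $0$ to $\ell(v)$. Any other bundle $i$ contributes $s_i|f_i-f_{i-1}|$, where $s_i=\ell(\pi_i)/|d_i|$. This number depends only on the type, and $|s_i|\le M$. If $i<j$, where $i$ is falling and $j$ is rising, then $r_i=d_j$ and $r_j=|d_i|$ satisfy~\eqref{eq:thread}. Hence
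\begin{equation}\label{eq:valley}
s_i+s_j\le0\qquad\text{whenever $i<j$, $i$ is falling, and $j$ is rising.}
\end{equation}

By the choice of critical values, every bottom and every height of a top is either \emph{high}, meaning greater than $1/h$, or \emph{low}, meaning less than $H^{-c}\le\varepsilon$. Call a non-level bundle \emph{minor} if the top of its type and phase is low. The values are monotone within a phase. So the minor bundles change them by at most $W\tau\varepsilon$ in total, and we may ignore these bundles in the estimates below.

Cut the thread at its low bottoms. This gives at most $W$ parts, each of which begins and ends with a value at most $\varepsilon$. It suffices to show that each part contributes $\lesssim0$. If a part has no high rising top, or no high falling top, then its total rise and total fall are both $\lesssim0$, and we are done.

Otherwise, let $p$ be a high rising top of the part with maximal $s_p$. Let $q$ be a high falling top of the part with maximal $s_q$. In this part, all non-minor rising bundles have $s_i\le s_p$, and all non-minor falling bundles have $s_i\le s_q$.

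If $s_p+s_q\le0$, then every non-minor bundle $i$ contributes at most $s_p(f_i-f_{i-1})$. The sum telescopes to a quantity $\lesssim0$.

Now suppose $s_p+s_q>0$. Then $p<q$ by~\eqref{eq:valley}. A non-minor bundle $i\le p$ of the part contributes at most $s_p(f_i-f_{i-1})$. This holds by the choice of $p$ if $i$ is rising, and by~\eqref{eq:valley} if $i$ is falling. So the bundles up to $p$ contribute $\lesssim s_pf_p$. Symmetrically, those from $q$ on contribute $\lesssim s_qf_{q-1}$. Hence the part contributes $\lesssim\ell(\sum_{i=p}^qu_i\pi_i)$, where
\[u_p=f_p/d_p,\qquad u_i=w_i\quad(p<i<q),\qquad u_q=f_{q-1}/|d_q|.\]
The real numbers $u_i$ satisfy~\eqref{eq:thread}. Indeed, for $p<j\le q$ the partial sum before $j$ is $f_{j-1}$, and $\alpha_q\ge|d_q|$. It remains to find an integral multiple of $u$ of cost at most $h^c/M$, because then $\ell(\sum_iu_i\pi_i)\le0$.

The least of $f_p,\ldots,f_{q-1}$ is $f_p$, $f_{q-1}$, or a bottom inside the part, so it exceeds $1/h$. All values are at most $M$, because $\sum_iw_i\le|v|=1$. For $p<i<q$ we get $w_i\ge1/(Mh)$, so there are at most $Mh$ such indices. Each non-level bundle among them changes the value by a factor of at least $1+1/M$. So their number $\nu$ is at most $WM\log_2(Mh)$.

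Let $\Lambda$ be $M!$ times the product of the $\alpha_i$ of these $\nu$ bundles, and multiply $u$ by $\Lambda/f_p$. Since $f_i=f_{i-1}\beta_i/\alpha_i$, the values $f_p,\ldots,f_{q-1}$ all become integer multiples of $M!$. Hence all $u_i$ become integers. The cost is at most
\[(Mh+2)\cdot Mh\cdot\Lambda\le(Mh+2)\cdot Mh\cdot M^{M+\nu}.\]
Its logarithm is at most a moderate multiple of $\log_2h$. So the cost is at most $h^c/M$ for a suitable moderate $c$. This proves Lemma~\ref{lem:core}.\qed

\subsection*{Visits near the origin}
To reach the situation of Lemma~\ref{lem:core}, we split off cycles. A \emph{cycle} is a run whose first and last configurations coincide. It is \emph{simple} if no other repetition occurs.

\begin{lem}\label{lem:cycle}
There is a moderate $c$ such that, for every simple cycle $\gamma$, the vector $\Psi(\gamma)$ is $c$-tame among the edge counts of the cycles at the same configuration.
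\end{lem}
\begin{proof}
Let $\gamma$ have length $m\ge1$ and start in $(p,u)$. Let $a\le u$ be the least vector from which its path can be executed. Then $|a|\le m$. Add to $\cA$ a new state that can increment both counters and then move to $p$. Add a second new state, reachable from $p$, that can decrement both counters.

Consider the run that counts up from $0$ to $a$, follows the path of $\gamma$, and counts down to $0$. Its length $T$ is at most $3m+2\le5m$, and it visits no configuration more than twice. Pin its positions in the box $4\theta^2$, where $\theta=T^{1/64}$. The sum in Lemma~\ref{lem:core} is then $O(|Q|\theta^6)\le T/\theta^2$, so that lemma applies.

By Lemma~\ref{lem:closure}, we may require that, for each counter, the new increments and the new decrements stay equal in number and do not grow in number. We may then project away the new edges. What remains are edge counts of paths from $p$ to $p$ that have effect zero and can be executed from some $a'\le a\le u$. These are cycles at $(p,u)$.
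\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $\rho$ be a run of length $T$ from $(p,0)$ to $(q,0)$, and put $\theta=T^{1/64}$. Mark its first and last position. Also mark one position for each configuration of the box $\theta^9$ that $\rho$ visits. There are $O(|Q|\theta^{18})$ marks, and they cut $\rho$ into pieces.

As long as some piece contains a non-empty cycle that stays in the box $\theta^9$, delete a shortest one. The deleted cycles $\gamma_1,\ldots,\gamma_n$ are simple, and each starts in a marked configuration. Let $\rho_0$ be the remaining run and $T_0$ its length.

Let $X_0$ consist of the edge counts of the runs from $(p,0)$ to $(q,0)$ that visit all marked configurations. For $i\ge1$, let $X_i$ consist of the edge counts of the cycles at the first configuration of $\gamma_i$, including the empty cycle. Then
\[\Psi(\rho)=\Psi(\rho_0)+\sum_i\Psi(\gamma_i),\qquad X_0+\cdots+X_n\subseteq\Neu(\cA,p,q).\]
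By Lemmas~\ref{lem:sum} and~\ref{lem:cycle}, it suffices to show that $\Psi(\rho_0)$ is tame in $X_0$, with a moderate parameter, whenever $T_0>T^{1/2}=\theta^{32}$.

Pin the marks and all positions of $\rho_0$ in the box $4\theta^2$. Within a piece of $\rho_0$, a maximal stretch inside the box $\theta^9$ repeats no configuration. So it has $O(|Q|\theta^4)$ positions in the box $4\theta^2$. If it has any, then it is the last stretch of its piece or has length at least $\theta^9/2$. Hence there are $O(T_0/\theta^9+|Q|\theta^{18})$ such stretches. The sum of $1+|u|$ over the pinned positions is therefore
\[O\bigl(|Q|\theta^{27}\bigr)+O\bigl(|Q|\theta^6\bigr)\cdot O\bigl(T_0/\theta^9+|Q|\theta^{18}\bigr)=O\bigl(|Q|^2T_0/\theta^3\bigr)\le T_0/\theta^2.\]
Since $T_0^{1/64}\le\theta$, Lemma~\ref{lem:core} applies to $\rho_0$.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} places every class of graphs on one side of the elementary border, provided blind counters may be attached to all vertices. It leaves two questions unanswered.

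First, we have not determined the exact complexity of the elementary cases. For the whole class $\ELEM$, nonemptiness is $\NEXP$-hard, already for graph groups~\cite{HZ}, and our upper bound is $3$-$\NEXP$.

Second, the lower bound for PPN-graphs uses blind counters inside the stack entries. We do not settle the case of an ordinary pushdown with one partially blind counter and blind counters only outside the stack, that is, the monoids $(\B*\B)\times\B\times\Z^k$. By Lemma~\ref{lem:closure}, an analogue of Proposition~\ref{prop:two} for $(\B*\B)\times\B$ would show that they are elementary as well.

\end{document}
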